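\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\M}{\mathcal M}
\newcommand{\og}{\overline g}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hO}{\widehat\Omega}
\def\d{\partial}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
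\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Reconstruction of DR hierarchies]{Reconstruction of double ramification hierarchies from low genus without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we study how much of a homogeneous cohomological field theory is needed to determine its double ramification hierarchy, with no assumption on the underlying Frobenius manifold. We prove that the terms of order at most $k$ in the expansion of the Hamiltonians around a constant loop are determined, to all orders in the dispersion parameter, by the intersection numbers of genus less than $k$. In particular, for every smooth projective variety without odd cohomology, the Gromov--Witten invariants of genus $0$ and $1$ determine the full dispersive linearization of the hierarchy.
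\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The double ramification hierarchy, constructed in \cite{Bur15}, is a system of commuting hamiltonian PDEs attached to an arbitrary cohomological field theory. It is now known to be Miura equivalent to the Dubrovin--Zhang hierarchy \cite{BLS24,BSS25}. The recursion of Buryak and Rossi \cite{BR16} produces all its Hamiltonians from a single one, $\og_{1,1}$. However, $\og_{1,1}$ is in general an infinite series in the dispersion parameter $\eps$, and its coefficient of $\eps^{2g}$ consists of integrals over the moduli spaces of curves of genus $g$. So the recursion by itself still needs input from every genus.\\

A basic principle of the theory of Dubrovin and Zhang \cite{DZ05} is that a homogeneous theory should need much less. If the theory is semisimple, the whole hierarchy is determined by genus $0$, by the Givental--Teleman reconstruction \cite{Giv01,Tel12}. Without semisimplicity there is no such reconstruction, and a theory can acquire new classes in arbitrarily high genus (see \cite{PZ19} for constructions of this kind). Since $\lambda_g$ is a boundary class \cite{JPPZ17}, the coefficient of $\eps^{2g}$ is determined by the genera less than $g$, but this bound grows with $g$. Constraints on $\lambda_g$-integrals with a target are studied in \cite{Wan24}, and non-semisimple hierarchies obtained by lifting semisimple ones in \cite{CMS26}. We are not aware of an earlier reconstruction theorem that covers all orders in $\eps$ and all Frobenius manifolds.\\

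In this paper we prove such a theorem. Write the loop as $u^\alpha(x)=t^\alpha+v^\alpha(x)$, where $t$ is constant. Denote by $\og^{[m]}_{\alpha,d}$ and $g^{[m]}_{\alpha,d}$ the parts of the Hamiltonians and of their densities that have degree $m$ in $v$. They depend on $t$, and each of them is a series in $\eps$ to which all genera contribute. The quadratic parts of the Hamiltonians give the dispersion relations of the flows, the cubic parts give the three-wave interactions, and so on.

\begin{theorem}\label{main}
Let $c$ and $c'$ be homogeneous cohomological field theories with the same phase space, metric, unit and Euler field, and let $k\ge 1$. Suppose that their intersection numbers with $\psi$-classes agree in all genera $g<k$. Then, for all $\alpha$ and $d$, identically in $t$ and to all orders in $\eps$, we have
$$
\og^{[m]}_{\alpha,d}=\og'^{\,[m]}_{\alpha,d}\quad\text{for }m\le k,\qquad\qquad g^{[m]}_{\alpha,d}=g'^{\,[m]}_{\alpha,d}\quad\text{for }m\le k-1.
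$$
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be a smooth projective variety with $H^{odd}(X;\C)=0$. The Hamiltonians of its double ramification hierarchy are determined up to order $k$ by the graded ring $H^*(X;\C)$ with its pairing, the class $c_1(X)$ and the Gromov--Witten invariants of genus less than $k$. In particular, genus $0$ and genus $1$ determine the linearization of every flow at every constant solution, to all orders in $\eps$.
\end{corollary}

Miura transformations preserve the order of vanishing at constant loops, so the result also applies to the Dubrovin--Zhang hierarchy considered up to Miura transformations.\\

The proof has three steps. In Section \ref{sec:dec} we decompose the theory, at the generic point of the Frobenius manifold, along the local factors of the quantum product. In genus $0$ this is the formal decomposition of the Dubrovin connection, used for instance in \cite{CGT24,KKPY25}, and for semisimple theories it is due to Givental and Teleman. We pass to higher genus using the relation $\Theta^{g+1}=0$ on compact type, in the spirit of \cite{CJ18}. In Section \ref{sec:deg} we show that, on a factor that is not one-dimensional, a change in genus $\ge k$ affects the genus $g$ classes only in degrees $\ge g+k-2$. In Section \ref{sec:proof} we use $\lambda_g^2=0$ to show that the terms of order $k$ of the hierarchy do not see these degrees.\\

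We do not prove that a bounded number of genera determines the entire hierarchy, and we do not know whether this is true. The examples of Section \ref{sec:ex} show that genus $1$ is needed for $k=2$, and that for every $k$ the bound of Theorem \ref{main} is attained by a first order deformation. As in \cite{BR16}, all phase spaces are purely even.

\section{The double ramification hierarchy}

In this section we fix notation and collect the facts about $\oM_{g,n}$ that we need. Degrees of cohomology classes are complex degrees.

\subsection{Homogeneous cohomological field theories}

Let $\Lambda$ be a $\C$-algebra without zero divisors, for instance $\C$ or a Novikov ring. Let $c_{g,n}\colon V^{\otimes n}\to H^{even}(\oM_{g,n};\C)\otimes\Lambda$ be a cohomological field theory (CohFT) with metric $\eta$ and unit $e_1$. For $t=t^\alpha e_\alpha$, the shifted classes
$$
c^t_{g,n}(\gamma_1,\ldots,\gamma_n):=\sum_{m\ge 0}\frac{1}{m!}\pi_*c_{g,n+m}(\gamma_1,\ldots,\gamma_n,t,\ldots,t)
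$$
form a CohFT with unit over $\Lambda[[t]]$. Here and below $\pi$ denotes a forgetful map. We have
\begin{equation}\label{deriv}
\pi_*c^t_{g,n+1}(\gamma_1,\ldots,\gamma_n,e_\alpha)=\d_\alpha c^t_{g,n}(\gamma_1,\ldots,\gamma_n),\qquad \d_\alpha=\frac{\d}{\d t^\alpha}.
\end{equation}
The classes $c^t_{0,3}$ define the quantum product $*$, and we write $C_X:=X*$.

The CohFT is \emph{homogeneous} if there are a number $\delta$, a skew-adjoint $\mu\in\End V$ with $\mu e_1=-\frac{\delta}{2}e_1$, and a vector $r$ such that, for the Euler field $E=(1-\mu-\frac\delta2)t+r$,
\begin{equation}\label{hom}
\Deg c^t_{g,n}(\gamma)+\pi_*c^t_{g,n+1}(\gamma,E)=\delta(g-1)c^t_{g,n}(\gamma)+\sum_{i=1}^nc^t_{g,n}\left(\ldots,(\mu+\tfrac\delta2)\gamma_i,\ldots\right).
\end{equation}
The operator $\Deg$ multiplies a class by its degree. For $U:=E*$, the genus $0$ part of \eqref{hom} gives
\begin{equation}\label{dU}
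\d_XU=C_X+[C_X,\mu].
\end{equation}
The Gromov--Witten theory of $X$ is homogeneous, with $\delta=\dim X$ and $r=c_1(X)$. Its classes in genus $g$ pair with $\psi$-classes to give the ancestor invariants, which are determined by the descendant invariants of genus $g$ and $0$. So Corollary \ref{cor} is a special case of Theorem \ref{main}.

\subsection{The Hamiltonians near a constant loop}

In terms of the Fourier coefficients $u^\alpha=\sum_ap^\alpha_ae^{iax}$, the densities of \cite{BR16} are
$$
g_{\alpha,d}=\sum_{\substack{g\ge0,\,n\ge1\\2g-1+n>0}}\frac{(-\eps^2)^g}{n!}\sum_{a_1,\ldots,a_n\in\Z}\left(\int_{\DR_g(-\sum a_i,a_1,\ldots,a_n)}\lambda_g\psi_1^d\,c_{g,n+1}(e_\alpha,e_{\alpha_1},\ldots,e_{\alpha_n})\right)\prod_{i=1}^np^{\alpha_i}_{a_i}\,e^{ix\sum a_i}.
$$
The Hamiltonians $\og_{\alpha,d}$ are their constant Fourier coefficients, and the Poisson structure is $\eta\d_x$. For $a\in\Z^n$ with $\sum a_i=0$ and $e\ge0$, put
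\begin{equation}\label{I}
I_{g,n}^e(a;\gamma):=\int_{\oM_{g,n}}\lambda_g\,\DR_g(a)\,\psi_1^e\,c^t_{g,n}(\gamma_1,\ldots,\gamma_n).
\end{equation}

Substitute $u=t+v$. The insertions of $t$ have weight $0$, so $\lambda_g\DR_g$ is a pull-back under the map forgetting them. The comparison of descendants and ancestors \cite{KM98} expresses $\psi_1^d$ through the pull-backs of $\psi_1^e$, $e\le d$, and genus $0$ two-point functions. We obtain the following.

\begin{lemma}\label{lem:exp}
For $g,m\ge1$, the coefficients of $\eps^{2g}$ in $g^{[m]}_{\alpha,d}$ are linear combinations of the integrals $I^e_{g,m+1}(a;\gamma)$, with coefficients that depend only on genus $0$. For $\og^{[m]}_{\alpha,d}$ only integrals with $a_1=0$ occur.
\end{lemma}

The terms with $g\ge1$ and $m=0$ vanish, because
\begin{equation}\label{lambda2}
\lambda_g\DR_g(0,\ldots,0)=(-1)^g\lambda_g^2=0\qquad\text{for }g\ge1.
\end{equation}

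\subsection{Tautological classes}\label{sec:taut}

We use the following known facts.

\begin{itemize}
\item[(T1)] The tautological ring is spanned by strata decorated with $\kappa$- and $\psi$-classes, and is preserved by pull-backs under the gluing and forgetful maps \cite{GP03}. Consequently, the $\psi$-integrals of a CohFT with unit in genera $\le g$ determine its integrals against all tautological classes in genus $g$.
\item[(T2)] Let $n\ge1$. A tautological class on $\oM_{g,n}$ of degree at least $\max(g,1)$ is a sum of push-forwards of tautological classes from the boundary divisors. This is \cite[Proposition 2]{FP05}, which refines results of Looijenga and Ionel.
\item[(T3)] For $g\ge1$, on the compact type locus $\M^{ct}_{g,n}$ we have $\DR_g(a)=\Theta(a)^g/g!$ and $\Theta(a)^{g+1}=0$ (\cite{Hai13}, see also \cite{CJ18}), where
$$
\Theta(a)=\frac12\sum_ia_i^2\psi_i^\dagger-\sum_{i<j}a_ia_j\Delta_{ij}-\frac14\sum_{J}\sum_{h=1}^{g-1}\Big(\sum_{j\in J}a_j\Big)^2\delta^J_h,\qquad\Delta_{ij}:=\sum_{J\ni i,j}\delta_0^J.
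$$
Here $\delta_h^J$ is the divisor of curves with a component of genus $h$ carrying the markings $J$. The classes $\psi_i^\dagger$ and $\Delta_{ij}$ are pull-backs from $\oM_{g,1}$ and $\oM_{g,2}$.
\item[(T4)] The pull-back of $\lambda_g\DR_g(a)$ to a stratum vanishes unless the stable graph is a tree. For a tree it is $\bigotimes_v\lambda_{g_v}\DR_{g_v}(a^v)$, where the weights on the edges are fixed by the balancing condition \cite{Bur15}.
\end{itemize}

Let $x$ be a class on $\oM_{g,n}$, or on a product of such spaces, and let $\ell$ be a real number. We write $\lev x\ge\ell$ if the components of $x$ of degree less than $\ell$ pair to zero with all tautological classes. We write $x\equiv y$ if this holds for $x-y$ and every $\ell$. Lower bounds for $\lev$ add under exterior products.

\section{Decomposition at the generic point}\label{sec:dec}

In this section we write a homogeneous CohFT as a Givental transform of a direct sum, using only genus $0$ data to choose the transformation.

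\subsection{The generic point}

Let $K$ be an algebraic closure of the fraction field of $\Lambda[[t]]$. The derivations $\d_\alpha$ extend to $K$. We denote by $\Omega$ the theory $c^t$ regarded as a CohFT over $K$, and by $A=V\otimes K$ its Frobenius algebra. Write $A=\bigoplus_bA_b$ as a sum of local algebras, with units $1_b$ and projectors $\Pi_b$.

The operator $U$ has a single eigenvalue $u_b\in K$ on $A_b$, and these eigenvalues are distinct. Indeed, $\d_X\Pi_b$ is off-diagonal, so \eqref{dU} gives
$$
\dim A_b\cdot\d_Xu_b=\Tr(\Pi_b\,\d_XU)=\Tr(\Pi_bC_X).
$$
Hence $\d_{1_{b'}}u_b=\delta_{bb'}$.

The theory $\Omega$ is homogeneous and has its own shift $\Omega^\tau$, defined over $\cO=K[[\tau]]$. By \eqref{deriv}, $\Omega^\tau$ is obtained from $\Omega$ by applying the ring homomorphism $\exp(\tau^\alpha\d_\alpha)\colon K\to\cO$ to the coefficients. This motivates a definition. A CohFT over $K$ with Frobenius algebra $B$ is \emph{equisingular} if the algebra of vector fields on its formal Frobenius manifold is isomorphic to $B\otimes_{K,\varphi}\cO$, for some ring homomorphism $\varphi\colon K\to\cO$, by an isomorphism that is the identity at the origin. Thus $\Omega$ is equisingular.

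\subsection{Givental's formalism}

We recall three standard facts \cite{Giv01,Giv04,FSZ10,PPZ15}. For a CohFT with unit $\Omega$, let $Z_\Omega$ be its partition function and let $\cL_\Omega\subset A((z))$ be the graph of the differential of its genus $0$ potential. Put $\nabla_X=\d_X-z^{-1}C_X$, and let $S_\tau$ be the solution of $\nabla_XS_\tau=0$ with $S_0=1$.

\begin{itemize}
\item[(G1)] The tangent spaces of $\cL_\Omega$ form the family $T_\tau=S_\tau^{-1}A[[z]]$. The operator $-z\d_X$ acts on $T_\tau/zT_\tau$ as $C_X$. Hence the product of vector fields depends only on this family of subspaces.
\item[(G2)] The series $R=1+O(z)\in\End(A)[[z]]$ with $R^*(-z)R(z)=1$ form a group acting on CohFTs with unit. We have $\cL_{R.\Omega}=R\cL_\Omega$, and $Z_{R.\Omega}=\widehat RZ_\Omega$ up to a constant factor. The class $(R.\Omega)_{g,n}$ is a sum over stable graphs. The legs and edges carry series in $\psi$-classes that depend only on $R$, and the vertices carry the classes
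$$
(T\Omega)_{g,n}(\gamma)=\sum_{m\ge0}\frac1{m!}\pi_*\Omega_{g,n+m}\big(\gamma,T(\psi_{n+1}),\ldots,T(\psi_{n+m})\big),\qquad T(z)=z(1-R^{-1}(z))e_1=O(z^2).
$$
\item[(G3)] If $\Omega$ is homogeneous, then $Z_\Omega$ is an eigenvector of the quantization of $\nabla_z+\frac12$, where $\nabla_z=z\d_z+\mu+z^{-1}U$. This is \eqref{hom} combined with the dilaton equation. Quantization commutes with conjugation by $R$, up to an additive constant.
\end{itemize}

A tuple of vectors, each lying in one of the $A_b$, is called \emph{mixed} if at least two different factors occur in it.

\subsection{Splitting in genus $0$}

\begin{lemma}\label{lem:g0}
There is a series $R$ as in \textup{(G2)}, depending only on the genus $0$ part of $\Omega$ and on the Euler field, with the following properties.
\begin{itemize}
\item[(i)] The genus $0$ classes of $\hO:=R^{-1}.\Omega$ vanish on mixed tuples.
\item[(ii)] The operator $R^{-1}\nabla_zR$ commutes with all $\Pi_b$. If $\dim A_b=1$, it equals $z\d_z+z^{-1}u_b$ on $A_b$.
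\end{itemize}
\end{lemma}

\begin{proof}
Work over $\cO$. By \eqref{dU}, $\nabla_z$ commutes with $\nabla_X$. The blocks of its leading coefficient $U$ have disjoint spectra. By the splitting lemma for irregular connections \cite[\S11]{Was65}, there is a unique system of projectors $P_b(\tau,z)$, power series in $z$, that commute with $\nabla_z$ and reduce at $z=0$ to the projectors onto the local factors.

The endomorphism $[\nabla_X,P_b]$ commutes with $\nabla_z$ and is off-diagonal with respect to $P_b$. Its leading coefficient in $z$ is then off-diagonal and commutes with $U$, so $[\nabla_X,P_b]=0$. By uniqueness we also have $P_b^*(\tau,-z)=P_b(\tau,z)$.

Put $R_0=\sum_bP_b(0,z)\Pi_b$ and $R=R_0\big(R_0^*(-z)R_0(z)\big)^{-1/2}$. Then $R^*(-z)R(z)=1$ and $R^{-1}P_b(0,z)R=\Pi_b$. Therefore
$$
R^{-1}\nabla_zR=z\d_z+z^{-1}U+\nu(z),
$$
where $\nu(z)$ is a block-diagonal power series with $\nu^*(-z)=-\nu(z)$. On a one-dimensional factor $\nu$ is an odd series. We remove it by multiplying $R$, on that factor, by $\exp(-\int\nu\,dz/z)$. This proves (ii).

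Since $P_b$ is flat, we have $P_b(\tau,z)S_\tau=S_\tau P_b(0,z)$. So $T_\tau$ is stable under $P_b(0,z)$, and every tangent space $R^{-1}T_\tau$ of $\cL_{\hO}$ is stable under $\Pi_b$. This says that the Hessian of the genus $0$ potential of $\hO$ is block-diagonal. Thus all mixed genus $0$ correlators vanish. In genus $0$ all cohomology is tautological, and (i) follows from (T1).
\end{proof}

\subsection{Splitting in higher genus}

\begin{lemma}\label{lem:split}
The classes $\hO_{g,n}$ vanish on mixed tuples for all $g$.
\end{lemma}

\begin{proof}
Fix $b$. Say that the vectors of $A_b$ are \emph{white} and those of $\bigoplus_{b'\ne b}A_{b'}$ are \emph{black}. It is enough to treat tuples containing both colours, and in this proof we call only these mixed. We prove the statement for the shifted classes $\hO^\tau_{g,n}$. In genus $0$ it holds by Lemma \ref{lem:g0}. In particular, for the shifted product, multiplication by $1_b$ is the projection onto the white vectors.

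Suppose the statement fails. Let $g\ge1$ be the least genus with a nonzero mixed class. Let $j$ be the least degree in which some mixed class of genus $g$, with any number of points, is nonzero. Let $y\ne0$ be the degree $j$ part of such a class $\hO^\tau_{g,n}(\gamma)$. Choose a black marking $p$ and a white marking $q$. Take a set $M$ of $m=g+1$ new markings. For $I\subset M$, let $y_I$ be the degree $j$ part of $\hO^\tau_{g,n+|I|}(\gamma,1_b,\ldots,1_b)$, with $1_b$ inserted at the markings of $I$. Let $\pi_i$ be the map forgetting $i\in I$. These classes have three properties.

(a) \emph{The class $y_I$ restricts to zero on the non-separating divisor and on the divisors $\delta_h^J$ with $1\le h\le g-1$.} Indeed, every term of the gluing formula contains a mixed class of smaller genus.

(b) \emph{We have $\pi_{i*}y_I=0$.} By \eqref{deriv}, this push-forward is a derivative of the degree $j-1$ part of a mixed class.

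(c) \emph{For a marking $r\ne i$, the class $\pi_{i*}(\Delta_{ir}y_I)$ equals $y_{I\setminus\{i\}}$ if $r$ is white, and $0$ if $r$ is black.} To see this, restrict $y_I$ to $\delta_0^J$ with $i,r\in J$. If $J$ is mixed, the restriction is zero. If not, the genus $g$ side is mixed, so by the minimality of $j$ the restriction has the form $x\otimes1$. For $|J|\ge3$ such a class is killed by $\pi_{i*}$. The divisor with $J=\{i,r\}$ gives the stated value.

A class that vanishes on $\M^{ct}_{g,n+m}$ is a push-forward from the non-separating divisor \cite[8.2.8]{Del74}. So (T3) and (a) give
\begin{equation}\label{rel}
y_M\cdot\Big(\frac12\sum_ra_r^2\psi_r^\dagger-\sum_{r<r'}a_ra_{r'}\Delta_{rr'}\Big)^{m}=0.
\end{equation}
Give the marking $i\in M$ weight $a_i$, the marking $q$ weight $a$, the marking $p$ weight $-a-\sum_{i\in M}a_i$, and all other markings weight $0$. In the bracket, the coefficient of $a^2$ involves only $p$ and $q$. The coefficients of $a\,a_i$ and of $a_ia_{i'}$, for $i\ne i'$, are
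$$
\theta_i=\psi_p^\dagger+\Delta_{pq}+\Delta_{pi}-\Delta_{qi},\qquad\theta_{ii'}=\psi_p^\dagger+\Delta_{pi}+\Delta_{pi'}-\Delta_{ii'}.
$$
The coefficient of $a^m\prod_{i\in M}a_i$ in the $m$-th power is $m!\prod_{i\in M}\theta_i$ plus monomials containing some $\theta_{ii'}$. In every monomial each marking of $M$ occurs in exactly one factor, and the other factors are pull-backs under the map forgetting it.

Now push this coefficient of \eqref{rel} forward to $\oM_{g,n}$. By (b) and (c),
$$
\pi_{i'*}\pi_{i*}(\theta_{ii'}y_I)=-\pi_{i'*}y_{I\setminus\{i\}}=0,\qquad\pi_{i*}(\theta_iy_I)=-y_{I\setminus\{i\}}.
$$
We get $(-1)^mm!\,y=0$, a contradiction. The lemma is proved.
\end{proof}

\subsection{The summands}

\begin{proposition}\label{prop:dec}
We have $\Omega=R.\bigoplus_b\Omega^b$ for $n\ge1$, where $\Omega^b$ is an equisingular CohFT on $A_b$ with unit $1_b$. If $\dim A_b=1$, then $\Omega^b_{g,n}\equiv\omega^b_{g,n}$, where $\omega^b$ is the topological field theory of the Frobenius algebra $A_b$.
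\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, the restriction $\Omega^b$ of $\hO$ to $A_b$ satisfies the gluing axioms. It has unit $1_b$, because the other components of $e_1$ give mixed tuples.

The families of tangent spaces of $\cL_{\hO}$ and $\cL_\Omega$ differ by the fixed linear map $R^{-1}$. By (G1), a formal change of coordinates identifies the two algebras of vector fields, and it is the identity on them at the origin. So $\hO$ is equisingular. Its Frobenius manifold is the product of those of the $\Omega^b$. Restricting to one factor, we see that $\Omega^b$ is equisingular.

Up to a constant, $Z_{\hO}=\prod_bZ_{\Omega^b}$. By (G3) this is an eigenvector of the quantization of the block-diagonal operator $R^{-1}\nabla_zR+\frac12$. The variables separate, so each $Z_{\Omega^b}$ is an eigenvector of the corresponding block. If $\dim A_b=1$, this block is $z\d_z+\frac12+z^{-1}u_b$. The quantization of $z^{-1}$ kills $Z_{\Omega^b}$ by the string equation. What remains, combined with the dilaton equation, reads
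$$
\Big(\sum_id_i-(3g-3+n)\Big)\int_{\oM_{g,n}}\Omega^b_{g,n}(1_b,\ldots,1_b)\prod_i\psi_i^{d_i}=0,\qquad n\ge1.
$$
So $\Omega^b$ has the same $\psi$-integrals as its degree zero part $\omega^b$. We conclude by (T1).
\end{proof}

\section{Degree estimates for a local factor}\label{sec:deg}

In this section $\Phi$ is an equisingular CohFT with unit over $K$, whose Frobenius algebra $B$ is local and has dimension at least $2$. Homogeneity is not used here.

\subsection{Weights}\label{sec:weights}

Let $\fm$ be the maximal ideal of $B$, and let $\ell\ge1$ be the largest integer with $\fm^\ell\ne0$. Since $B$ is Frobenius, $\Ann\fm$ is one-dimensional, so it equals $\fm^\ell$. Two flags in a vector space have a common adapted basis. So we can choose a basis $f_i$ of $B$ such that every $\fm^p$ and every $\Ann\fm^q$ is spanned by a part of it. Define
$$
p_i=\max\{p: f_i\in\fm^p\},\qquad q_i=\max\{q:\fm^qf_i\ne0\},\qquad s_i=\frac{q_i}{p_i+q_i},\qquad w_i=1-s_i.
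$$
We have $1\le p_i+q_i\le\ell$ and $0\le w_i\le1$. If $q_i=0$, then $p_i=\ell$.

Let $\cT\cong B\otimes_{K,\varphi}\cO$ be the algebra of vector fields. We regard the $f_i$ as a basis of $\cT$, in general not a flat one, and we write $\fm$ also for $\fm\otimes\cO$. The powers of $\fm$ and their annihilators in $\cT$ are spanned by the same parts of the basis as in $B$. Let $f^i$ be the dual basis with respect to the flat metric $\eta$.

\begin{lemma}\label{lem:alg}
\textup{(i)} If $s_i+s_j<1$, then $f_i*f_j=0$.

\textup{(ii)} The field $f^i$ is a combination of the $f_j$ with $s_j\le1-s_i$.

\textup{(iii)} If $s_i+s_j+s_l<2$, then $\eta(f_i*f_j,f_l)=0$.
\end{lemma}

\begin{proof}
(i) The inequality is equivalent to $q_iq_j<p_ip_j$. So $q_i<p_j$ or $q_j<p_i$.

(ii) We have $(\fm^p)^\perp=\Ann\fm^p$. The field $f^i$ is orthogonal to $\fm^{p_i+1}$ and to $\Ann\fm^{q_i}$, so it lies in $\Ann\fm^{p_i+1}\cap\fm^{q_i}$. This module is spanned by the $f_j$ with $q_j\le p_i$ and $p_j\ge q_i$, and these have $s_j\le1-s_i$.

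(iii) Suppose $f_i*f_j*f_l\ne0$, and let $P=p_i+p_j+p_l$. If $P=0$, all three numbers $s$ equal $1$. Otherwise $q_i\ge P-p_i$, so $s_i\ge1-p_i/P$, and likewise for $j$ and $l$. The sum is at least $2$.
\end{proof}

\subsection{Genus $0$}

The following lemma is where equisingularity is used. We prove it in Appendix \ref{app}.

\begin{lemma}\label{lem:bracket}
If $s_i+s_j+s_l<1$, then $[f_i,f_j]*f_l=0$.
\end{lemma}

\begin{lemma}\label{lem:primary}
For $n\ge3$, if $s_{i_1}+\ldots+s_{i_n}<2$, then $\int_{\oM_{0,n}}\Phi_{0,n}(f_{i_1},\ldots,f_{i_n})=0$.
\end{lemma}

\begin{proof}
Let $D$ be the Levi-Civita connection of $\eta$. Suppose that $s_i+s_j+s_l<1$. The pairings between $f_i,f_j,f_l$ vanish identically by Lemma \ref{lem:alg}(i). So the Koszul formula and Lemma \ref{lem:bracket} give
$$
2\eta(D_{f_i}f_j,f_l)=\eta([f_i,f_j],f_l)-\eta([f_j,f_l],f_i)+\eta([f_l,f_i],f_j)=0.
$$
Together with Lemma \ref{lem:alg}(ii), this shows that
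\begin{equation}\label{trans}
D_{f_i}f_j\ \text{ is a combination of the }f_l\text{ with }s_l\le s_i+s_j.
\end{equation}

Let $F_n$ be the tensor of $n$-th derivatives of the primary genus $0$ potential, so that $F_{n+1}=DF_n$. We claim that $F_n$ vanishes identically on basis fields with $\sum s<2$. For $n=3$ this is Lemma \ref{lem:alg}(iii). The induction step follows from \eqref{trans} and the formula
$$
F_{n+1}(f_i,f_{i_1},\ldots,f_{i_n})=f_i\big(F_n(f_{i_1},\ldots,f_{i_n})\big)-\sum_rF_n(\ldots,D_{f_i}f_{i_r},\ldots).
$$
It remains to evaluate at the origin.
\end{proof}

\subsection{Higher genus}

\begin{proposition}\label{prop:lev}
Let $n\ge1$, $f=(f_{i_1},\ldots,f_{i_n})$ and $w(f)=\sum_rw_{i_r}$.
\begin{itemize}
\item[(i)] We have $\lev\Phi_{g,n}(f)\ge g-1+w(f)$.
\item[(ii)] Let $k\ge1$, and let $\Phi'$ be another CohFT with $\Phi'_{g,n}\equiv\Phi_{g,n}$ for all $g<k$. Then for all $g$
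$$
\lev\big(\Phi_{g,n}(f)-\Phi'_{g,n}(f)\big)\ge g+k-2+w(f).
$$
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $3g-3+n$. In the gluing formulae write $\eta^{-1}=\sum_if_i\otimes f^i$. By Lemma \ref{lem:alg}(ii), the two vectors inserted at a node have total weight at least $1$.

(i) By induction, the restriction of $\Phi_{g,n}(f)$ to a separating divisor has level at least $(g_1-1)+(g_2-1)+1+w(f)$. Its restriction to the non-separating divisor has level at least $(g-2)+1+w(f)$. Both numbers equal $g-1+w(f)$. So a component of degree $j<g-1+w(f)$ pairs to zero with all tautological classes pushed forward from the boundary.

If $g\ge1$, then $j<g-1+n\le2g-2+n$. The complementary degree $3g-3+n-j$ is then at least $g$, and (T2) finishes the argument. If $g=0$, then (T2) applies unless $j=n-3$. In that case $n-3<w(f)-1$ means $\sum_rs_{i_r}<2$, and we use Lemma \ref{lem:primary}.

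(ii) The theories agree in genus $0$, so (i) holds for $\Phi'$ with the same weights. For $g<k$ there is nothing to prove, so let $g\ge k$. On a separating divisor, write the difference as $(\Phi-\Phi')\otimes\Phi+\Phi'\otimes(\Phi-\Phi')$. By (i) and induction, it has level at least $g+k-2+w(f)$. The same bound holds on the non-separating divisor, by induction. Since $g\ge k$, we have $g+k-2+w(f)\le2g-2+n$. So (T2) applies as before. The proposition is proved.
\end{proof}

\section{Proof of the reconstruction theorem}\label{sec:proof}

Let $c$ and $c'$ be as in Theorem \ref{main}, and let $\Omega$ and $\Omega'$ be the corresponding theories over $K$. By (T1) they coincide in genus $0$, and $\Omega_{g,n}\equiv\Omega'_{g,n}$ for $g<k$.

\subsection{Comparison of the summands}

The algebra $A$ and the series $R$ of Lemma \ref{lem:g0} are the same for both theories. By Proposition \ref{prop:dec},
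$$
\Omega=R.\bigoplus_b\Omega^b,\qquad\Omega'=R.\bigoplus_b\Omega'^{\,b}.
$$
The graph sum for the action of $R^{-1}$ in genus $g$ has vertices of genus at most $g$. Hence $\Omega^b_{g,n}\equiv\Omega'^{\,b}_{g,n}$ for $g<k$. We claim that, for all $b$, $g$ and $n\ge1$, and for all insertions,
\begin{equation}\label{key}
\lev\big((T\Omega^b)_{g,n}-(T\Omega'^{\,b})_{g,n}\big)\ge g+k-2,
\end{equation}
where $T$ is replaced by its component in $A_b$.

If $\dim A_b=1$, then $\Omega^b\equiv\omega^b\equiv\Omega'^{\,b}$. If $\dim A_b\ge2$, Proposition \ref{prop:lev}(ii) gives the bound $g+k-2$ for $\Omega^b-\Omega'^{\,b}$ with any number of points. Each insertion of $T(\psi)$ raises the degree by at least $2$, and forgetting the point lowers it by $1$. This proves \eqref{key}.

\subsection{Comparison of the double ramification integrals}

\begin{lemma}\label{lem:I}
Let $g\ge1$. The integrals $I^e_{g,n}(a;\gamma)$ for $c$ and $c'$ agree in each of the following cases:
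\begin{itemize}
\item[(i)] $n\le k$;
\item[(ii)] $2\le n\le k+1$ and $a_1=0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (ii) with $e=0$, the class $\lambda_g\DR_g(a)$ is a pull-back under the map forgetting the first point. By \eqref{deriv}, the integral is a $t$-derivative of an integral of type (i). So in case (ii) we may assume $e\ge1$.

Substitute the graph sum of (G2) into \eqref{I}. By (T4) only trees contribute. The contribution of a tree is a sum of products, over its vertices $v$, of integrals
\begin{equation}\label{vertex}
\int_{\oM_{g_v,n_v}}\lambda_{g_v}\DR_{g_v}(a^v)\cdot P_v\cdot(T\Omega^b)_{g_v,n_v}(\ldots).
\end{equation}
Here $P_v$ is a monomial in $\psi$-classes. Its degree is at least $e_v$, where $e_v=e$ for the vertex carrying the first leg and $e_v=0$ for the others. The coefficients of the sum are the same for both theories.

Call a leg \emph{active} if we are in case (i), or if we are in case (ii) and it is not the first leg. There are at most $k$ active legs. Consider a connected component of the tree with $v$ removed, and suppose that it contains no active leg. Then it has at most one leg, and all weights on it are zero. By stability it contains a vertex of positive genus, so the contribution of the tree vanishes by \eqref{lambda2}.

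Thus, in a contributing tree, every edge at $v$ leads to an active leg, and different edges lead to different legs. This gives $n_v\le k$, except that in case (ii) the vertex carrying the first leg may have $n_v=k+1$. In all cases $n_v-e_v\le k$.

The integral \eqref{vertex} therefore involves $(T\Omega^b)_{g_v,n_v}$ only in degrees at most
$$
(3g_v-3+n_v)-2g_v-e_v\le g_v+k-3.
$$
By \eqref{key}, it takes the same value for both theories. So the integrals \eqref{I} agree in $K$, and hence in $\Lambda[[t]]\subset K$.
\end{proof}

\subsection{Final step}

The $\eps^0$ terms of the two hierarchies agree, since the theories agree in genus $0$. For the higher terms we use Lemma \ref{lem:exp}. The densities $g^{[m]}_{\alpha,d}$ with $m\le k-1$ involve only integrals covered by Lemma \ref{lem:I}(i). The Hamiltonians $\og^{[m]}_{\alpha,d}$ with $m\le k$ involve only integrals covered by Lemma \ref{lem:I}(ii). Theorem \ref{main} is proved.

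\begin{rem}
If the quantum product is generically semisimple, all $A_b$ are one-dimensional, and the argument gives the entire hierarchy from genus $0$. This agrees with \cite{Tel12}. In general, the higher genus input enters only through the factors with $\dim A_b\ge2$.
\end{rem}

\section{Examples}\label{sec:ex}

In both examples $V=\C[\omega]/(\omega^2)$, with $\eta(\gamma,\gamma')=\int\gamma\gamma'$, where $\int\omega=1$ and $\int1=0$.

\begin{example}
Take the degree zero Gromov--Witten classes of $\mathbb{CP}^1$, and multiply their components of degree $j$ by $s^j$, where $s\in\C$. For every $s$ we get a homogeneous CohFT. The genus $0$ part and the Euler field do not depend on $s$. The computation of the degree zero Hamiltonian in \cite{BR16} gives
$$
\og_{1,1}=\int\Big(\frac{(u^1)^2u^\omega}{2}+\sum_{g\ge1}\eps^{2g}s^{g-1}\frac{B_{2g}}{(2g)!}u^1\d_x^{2g}u^1\Big)dx.
$$
So genus $0$ does not determine the quadratic part. The missing parameter is found in genus $1$, since $\int_{\oM_{1,1}}c_{1,1}(\omega)=-s/24$.
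\end{example}

\begin{example}
Fix $k\ge1$ and let $\sigma$ be a parameter with $\sigma^2=0$. Let $\ch_j$ be the Chern characters of the Hodge bundle, and put
$$
c_{g,n}(\gamma_1,\ldots,\gamma_n)=2^g\int\gamma_1\cdots\gamma_n\big(\omega^g+\sigma\,\omega^{g-k}\ch_{2k-1}\big).
$$
The class $\ch_{2k-1}$ vanishes for $g<k$, and in these genera the second term is omitted. Since $\ch_{2k-1}$ is additive under gluing, this is a CohFT over $\C[\sigma]/(\sigma^2)$. It is homogeneous with $\delta=2-\frac1k$ and $r=0$, and it does not depend on $\sigma$ in genera less than $k$.

In genus $g=k+1$, the class $\lambda_g\ch_{2g-3}$ is a nonzero multiple of $\lambda_g\lambda_{g-1}\lambda_{g-2}$, and hence of the point class of $\oM_g$ \cite{FP00}. On the $g$-th power of a fixed curve, $\Theta(a_1,\ldots,a_g)^g/g!$ has degree $g!\prod a_i^2$. Therefore $\og_{1,1}^{[k+1]}$ depends on $\sigma$. So the conclusion of Theorem \ref{main} fails at order $k+1$ for first order deformations. We do not claim that this deformation extends to higher order in $\sigma$.
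\end{example}

\appendix

\section{A computation with the spectral cover}\label{app}

In this section we prove Lemma \ref{lem:bracket}. We keep the notation of Section \ref{sec:weights}, and denote by $e$ the unit field.

\subsection{Poisson brackets}

Let $S=\mathrm{Sym}_\cO\cT$ be the ring of polynomial functions on the cotangent bundle. Its Poisson bracket extends the commutator of vector fields. Let $F\mapsto\overline F$ be the algebra homomorphism $S\to\cT$ that is the identity on $\cT$, and let $\cJ$ be its kernel. A Frobenius manifold is an $F$-manifold, so by \cite{HMT09}
\begin{equation}\label{A1}
\{\cJ,\cJ\}\subset\cJ.
\end{equation}

We have $\cT=\cO e\oplus\fm$, and $\fm$ is the kernel of the $1$-form $X\mapsto\Tr C_X$. This form is closed: in flat coordinates it is the differential of the Laplacian of the genus $0$ potential. It is also constant on $e$. Hence $[\fm,\fm]\subset\fm$ and $[e,\fm]\subset\fm$.

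Let $S_1\subset S$ be the ideal generated by $\fm$, and put $S_p=S_1^p$, so that $\overline{S_p}=\fm^p$. The ideal $S_1+(e-1)S$ is the preimage of $\fm$, so it contains $\cJ$. It is stable under brackets with $S_1$. By the Leibniz rule, for $p,p'\ge1$,
\begin{equation}\label{A2}
\overline{\{S_p,S_{p'}\}}\subset\fm^{p+p'-1},\qquad\overline{\{S_p,\cJ\}}\subset\fm^p.
\end{equation}

\subsection{Proof of Lemma \ref{lem:bracket}}

Let $X,Y,Z$ be basis fields with $s_X+s_Y+s_Z<1$. Then $p_X,p_Y,p_Z\ge1$. Choose lifts $\widetilde X\in S_{p_X}$, $\widetilde Y\in S_{p_Y}$, $\widetilde Z\in S_{p_Z}$. The differences $j_X=X-\widetilde X$ and $j_Y=Y-\widetilde Y$ lie in $\cJ$. By \eqref{A1},
\begin{equation}\label{A3}
[X,Y]=\overline{\{\widetilde X,\widetilde Y\}}+\overline{\{\widetilde X,j_Y\}}-\overline{\{\widetilde Y,j_X\}}.
\end{equation}
We show that multiplication by $Z$ kills each of the three terms.

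Consider the second term. It lies in $\fm^{p_X}$ by \eqref{A2}, so we are done if $p_X>q_Z$. Suppose $p_X\le q_Z$. The inequality $s_X+s_Z<1$ means $q_Xq_Z<p_Xp_Z$, so $q_X<p_Z$. Thus $X*\fm^{p_Z}=0$, and in particular $\widetilde X\widetilde Z\in\cJ$. By \eqref{A1},
$$
0=\overline{\{\widetilde X\widetilde Z,j_Y\}}=Z*\overline{\{\widetilde X,j_Y\}}+X*\overline{\{\widetilde Z,j_Y\}}.
$$
The last summand lies in $X*\fm^{p_Z}=0$. So $Z$ kills the second term of \eqref{A3}, and by symmetry also the third.

The first term lies in $\fm^{p_X+p_Y-1}$, so we are done if $p_X+p_Y\ge q_Z+2$. Suppose $p_X+p_Y\le q_Z+1$. Since $q_Z+1\le q_Z+p_Z\le\ell$, we have $p_X,p_Y<\ell$, and therefore $q_X,q_Y\ge1$. We claim that
\begin{equation}\label{A4}
p_Z\ge q_X+q_Y+2.
\end{equation}
Suppose not, and put $N_X=p_X+q_X$ and $N_Y=p_Y+q_Y$. Then
$$
1-s_Z=\frac{p_Z}{p_Z+q_Z}\le\frac{q_X+q_Y+1}{N_X+N_Y}.
$$
On the other hand,
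$$
(N_X+N_Y)(s_X+s_Y)=q_X+q_Y+q_X\frac{N_Y}{N_X}+q_Y\frac{N_X}{N_Y}\ge q_X+q_Y+2.
$$
This contradicts $s_X+s_Y+s_Z<1$, and proves \eqref{A4}.

By \eqref{A4}, $Z$ is a sum of products $\overline F*\overline G$ with $F\in S_{q_X+1}$ and $G\in S_{q_Y+1}$. For such a pair, $\widetilde XF$ and $\widetilde YG$ lie in $\cJ$. So \eqref{A1} gives
$$
0=\overline F*\overline G*\overline{\{\widetilde X,\widetilde Y\}}+X*\overline G*\overline{\{F,\widetilde Y\}}+Y*\overline F*\overline{\{\widetilde X,G\}}+X*Y*\overline{\{F,G\}}.
$$
By \eqref{A2}, the classes $\overline{\{F,\widetilde Y\}}$ and $\overline{\{F,G\}}$ lie in $\fm^{q_X+1}$, which kills $X$. Likewise $\overline{\{\widetilde X,G\}}$ lies in $\fm^{q_Y+1}$, which kills $Y$. Only the first summand remains, so $Z*\overline{\{\widetilde X,\widetilde Y\}}=0$. Lemma \ref{lem:bracket} is proved.

\begin{thebibliography}{KKPY25}

\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin, {\it On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

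\bibitem[BSS25]{BSS25} X. Blot, A. Sauvaget, S. Shadrin, {\it The master relation for polynomiality and equivalences of integrable systems}, Bulletin of the London Mathematical Society 57 (2025).

\bibitem[Bur15]{Bur15} A. Buryak, {\it Double ramification cycles and integrable hierarchies}, Communications in Mathematical Physics 336 (2015), 1085--1107.

\bibitem[BR16]{BR16} A. Buryak, P. Rossi, {\it Recursion relations for double ramification hierarchies}, Communications in Mathematical Physics 342 (2016), 533--568.

\bibitem[CMS26]{CMS26} G. Carlet, D. Makris, S. Shadrin, {\it Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case}, arXiv:2607.22084.

\bibitem[CJ18]{CJ18} E. Clader, F. Janda, {\it Pixton's double ramification cycle relations}, Geometry \& Topology 22 (2018), 1069--1108.

\bibitem[CGT24]{CGT24} T. Coates, A. Givental, H.-H. Tseng, {\it Virasoro constraints for toric bundles}, Forum of Mathematics, Pi 12 (2024).

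\bibitem[Del74]{Del74} P. Deligne, {\it Th\'eorie de Hodge, III}, Publications Math\'ematiques de l'IH\'ES 44 (1974), 5--77.

\bibitem[DZ05]{DZ05} B. Dubrovin, Y. Zhang, {\it Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, 2005 version of arXiv:math/0108160.

\bibitem[FP00]{FP00} C. Faber, R. Pandharipande, {\it Hodge integrals and Gromov--Witten theory}, Inventiones Mathematicae 139 (2000), 173--199.

\bibitem[FP05]{FP05} C. Faber, R. Pandharipande, {\it Relative maps and tautological classes}, Journal of the European Mathematical Society 7 (2005), 13--49.

\bibitem[FSZ10]{FSZ10} C. Faber, S. Shadrin, D. Zvonkine, {\it Tautological relations and the $r$-spin Witten conjecture}, Annales Scientifiques de l'\'Ecole Normale Sup\'erieure 43 (2010), 621--658.

\bibitem[Giv01]{Giv01} A. Givental, {\it Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Moscow Mathematical Journal 1 (2001), 551--568.

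\bibitem[Giv04]{Giv04} A. Givental, {\it Symplectic geometry of Frobenius structures}, in {\it Frobenius manifolds}, Aspects of Mathematics E36, Vieweg, 2004, 91--112.

\bibitem[GP03]{GP03} T. Graber, R. Pandharipande, {\it Constructions of nontautological classes on moduli spaces of curves}, Michigan Mathematical Journal 51 (2003), 93--109.

\bibitem[Hai13]{Hai13} R. Hain, {\it Normal functions and the geometry of moduli spaces of curves}, Handbook of moduli, Vol. I, International Press, 2013, 527--578.

\bibitem[HMT09]{HMT09} C. Hertling, Yu. Manin, C. Teleman, {\it An update on semisimple quantum cohomology and $F$-manifolds}, Proceedings of the Steklov Institute of Mathematics 264 (2009), 62--69.

\bibitem[JPPZ17]{JPPZ17} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, {\it Double ramification cycles on the moduli spaces of curves}, Publications Math\'ematiques de l'IH\'ES 125 (2017), 221--266.

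\bibitem[KKPY25]{KKPY25} L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, {\it Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[KM98]{KM98} M. Kontsevich, Yu. Manin, {\it Relations between the correlators of the topological sigma-model coupled to gravity}, Communications in Mathematical Physics 196 (1998), 385--398.

\bibitem[PPZ15]{PPZ15} R. Pandharipande, A. Pixton, D. Zvonkine, {\it Relations on $\oM_{g,n}$ via $3$-spin structures}, Journal of the American Mathematical Society 28 (2015), 279--309.

\bibitem[PZ19]{PZ19} R. Pandharipande, D. Zvonkine, {\it Cohomological field theories with non-tautological classes}, Arkiv f\"or Matematik 57 (2019), 191--213.

\bibitem[Tel12]{Tel12} C. Teleman, {\it The structure of 2D semi-simple field theories}, Inventiones Mathematicae 188 (2012), 525--588.

\bibitem[Wan24]{Wan24} X. Wang, {\it Hodge integrals and $\lambda_g$ conjecture with target varieties}, arXiv:2412.05287.

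\bibitem[Was65]{Was65} W. Wasow, {\it Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\end{thebibliography}
\end{document}
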